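# A SHORT PROOF OF $K$-CONTRACTIBILITY FOR $C^*$-ALGEBRAS OF CONTINUOUS PRODUCT SYSTEMS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of Hirshberg's theorem that the $C^*$-algebra of a one parameter product system of Hilbert modules is $K$-contractible. Tensoring the Fock representation with the shift semigroup, run at speed $t\in[0,\infty]$, gives a path of representations from an amplification of the identity to zero. Together with one fixed isometry of index $-1$, this path is a homotopy from the identity class to the zero class. Its continuity, at both ends included, follows from dominated convergence.

The Toeplitz algebra of a Hilbert bimodule over a $C^*$-algebra $\mathcal A$ is generated by creation operators on a Fock module graded by $\mathbb N$, and Pimsner ([P]) showed that it is $KK$-equivalent to $\mathcal A$. Hirshberg ([H1]) replaced $\mathbb N$ by $\mathbb R_+$, and the tensor powers of the bimodule by a product system $E$. For the resulting algebra $\mathcal W_E$, defined below, he proved the following.

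**Theorem 1** (Hirshberg). *For every product system $E$ over a separable $C^*$-algebra, $KK(\mathcal W_E,\mathcal W_E)=0$.*

The only earlier proof in this generality that we know of is the one in [H1]. It uses two families of quasihomomorphisms, built from a moving rank one projection, and treats their limits by separate norm estimates. We keep Hirshberg's basic construction, which is to tensor with the shift semigroup and compare with an invariant subspace of codimension one. That idea has discrete forerunners in [C2] and [P]. Our change is to hold the subspace still and vary the speed of the shift. One family then suffices, it begins exactly at the identity class, and a single continuity lemma replaces the estimates. Slowing a flow until it is trivial is a familiar device in work on the Thom isomorphism (see [FS]). Remark 7 compares the two proofs in detail.

From $KK$-theory we need only Cuntz's description ([C1], [B] chapters 17 and 18). For separable $\mathcal C,\mathcal D$, a *quasihomomorphism* is a pair of $*$-homomorphisms $\mathcal C\to\mathcal M(\mathcal K\otimes\mathcal D)$ which agree modulo $\mathcal K\otimes\mathcal D$. A homotopy is such a pair with $C([0,1],\mathcal D)$ in place of $\mathcal D$, and the homotopy classes form $KK(\mathcal C,\mathcal D)$. Orthogonal sum gives the addition, and pairs $(\alpha,\alpha)$ represent $0$. If $p$ is a rank one projection, then $(p\otimes \mathrm{id},0)$ represents the unit of the ring $KK(\mathcal C,\mathcal C)$.

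**Definition 2** ([H1]). Let $\mathcal A$ be a separable $C^*$-algebra. Let $E=(E_x)_{x\in\mathbb R_+}$ be a measurable bundle of right Hilbert $\mathcal A$-modules with adjointable left actions of $\mathcal A$. In particular, some sequence of measurable sections is dense in every fiber. We call $E$ a *product system* if it carries an associative multiplication which induces isomorphisms $E_x\otimes_{\mathcal A}E_y\cong E_{x+y}$, and if left and right multiplication by each fixed element preserve measurability of sections.

Let $\Gamma^2$ be the space of measurable sections with $\int\|\xi(x)\|^2dx<\infty$. The *Fock module* $F=\int^\oplus_{\mathbb R_+}E_x\,dx$ is its completion for the inner product $\int\langle\xi(x),\eta(x)\rangle dx$. An element $e\in E_y$ acts on $F$ as an adjointable operator of norm at most $\|e\|$, by $(e\xi)(x)=e\,\xi(x-y)$. Here and below, functions on $\mathbb R_+$ are extended by zero.

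**Definition 3** ([H1]). The algebra $\mathcal W_E\subseteq\mathcal B(F)$ is the $C^*$-algebra generated by the operators
$$W_f=\int_{\mathbb R_+} f(x)\,dx,\qquad f\in L^1(E).$$

Operator integrals are taken vector by vector. As in [H1], the definition presupposes that $x\mapsto f(x)\eta$ is measurable for each $\eta\in F$.

Examples:

(1) An action $\alpha$ of $\mathbb R$ on $\mathcal A$ gives a product system with $E_x=\mathcal A$ and left action twisted by $\alpha_x$. In this case $\mathcal W_E$ is Morita equivalent to the Wiener–Hopf extension of $\mathcal A\rtimes_\alpha\mathbb R$ ([R], [KS]). Theorem 1 therefore contains Connes' Thom isomorphism and Bott periodicity. Our proof uses neither.

(2) When $\mathcal A=\mathbb C$, Theorem 1 gives the $K$-contractibility of Arveson's spectral $C^*$-algebras ([A]). Before [H1], Zacharias ([Z]) had established this for product systems not of type III.

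## Proof of $K$-contractibility

We construct representations $\pi_t$ for $t\in[0,\infty]$, prove that they are continuous in $t$ after multiplication by a compact operator, and then compare $\pi_t$ with its conjugate by an isometry.

Write $\mathcal W=\mathcal W_E$, $H=L^2(\mathbb R_+)$ and $\mathcal K=\mathcal K(H)$, and regard $\mathcal K\otimes\mathcal W$ as a subalgebra of $\mathcal B(H\otimes F)$. Let $(S_xg)(s)=g(s-x)$ be the shift semigroup on $H$. The module $H\otimes F$ is a completion of the square integrable functions $\mathbb R_+\to F$. It is also a completion of the square integrable sections $\zeta(s,x)\in E_x$ over the quadrant $\mathbb R_+^2$ (Lemma A.2).

**Lemma 4.** *For each $t\in[0,\infty)$ there is a $*$-homomorphism $\pi_t:\mathcal W\to\mathcal B(H\otimes F)$ such that*
$$\pi_t(W_f)=\int_{\mathbb R_+}S_{ty}\otimes f(y)\,dy .$$

*Proof.* Take $\pi_0(T)=1\otimes T$. For $t>0$ we cut the quadrant along the line $s=tx$. Define
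$$\Theta_1:H\otimes F\to H\otimes F,\qquad (\Theta_1\zeta)(s,x)=\zeta(s-tx,x),$$
$$\Theta_2:F\otimes_{\mathcal A}F\to H\otimes F,\qquad \Theta_2(\xi\otimes\eta)(s)=t^{-1/2}\,\xi(s/t)\,\eta\qquad(\xi\in\Gamma^2,\ \eta\in F).$$
The map $\Theta_1$ is a change of variables. It is isometric, and its range is the part of $H\otimes F$ supported in $s\ge tx$. The map $\Theta_2$ preserves inner products, since
$$\int\langle\xi(r)\eta,\xi'(r)\eta'\rangle\,dr=\int\big\langle\eta,\langle\xi(r),\xi'(r)\rangle\eta'\big\rangle\,dr=\big\langle\eta,\langle\xi,\xi'\rangle\eta'\big\rangle .$$
Its range is the part supported in $s<tx$, because $E_{s/t}\,E_{x-s/t}$ is total in $E_x$ there (Lemma A.3). So $\Theta_1$ and $\Theta_2$ together form a unitary from $(H\otimes F)\oplus(F\otimes_{\mathcal A}F)$ onto $H\otimes F$.

For $e\in E_y$ we have
$$(S_{ty}\otimes e)\,\Theta_1=\Theta_1\,(1\otimes e),\qquad (S_{ty}\otimes e)\,\Theta_2=\Theta_2\,(e\otimes_{\mathcal A}1).$$
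Indeed, both sides of the first identity send $\zeta$ to $(s,x)\mapsto e\,\zeta(s-tx,x-y)$. Both sides of the second send $\xi\otimes\eta$ to $s\mapsto t^{-1/2}e\,\xi(s/t-y)\,\eta$. Putting $e=f(y)$ and integrating, we see that the $*$-homomorphism
$$\pi_t(T)=\Theta_1(1\otimes T)\Theta_1^*+\Theta_2(T\otimes_{\mathcal A}1)\Theta_2^*$$
has the required values on the generators. $\square$

Set $\pi_\infty=0$.

**Lemma 5.** *For $f\in L^1(E)$ and $k\in\mathcal K$, the maps*
$$t\mapsto(k\otimes1)\,\pi_t(W_f)\qquad\text{and}\qquad t\mapsto\pi_t(W_f)\,(k\otimes1)$$
*are norm continuous functions from $[0,\infty]$ to $\mathcal K\otimes\mathcal W$.*

*Proof.* Let $\mu$ be the finite measure $\|f(x)\|\,dx$. For $g\in L^1(\mu;\mathcal K)$ put $I(g)=\int g(x)\otimes f(x)\,dx$. The triangle inequality, applied to $I(g)\zeta$ and to $\langle I(g)\zeta,I(g)\zeta\rangle$, gives
$$\|I(g)\|\le\int\|g(x)\|\,d\mu(x),\qquad \|I(g)\|^2\le\iint\|g(x)^*g(y)\|\,d\mu(x)\,d\mu(y).\tag{$*$}$$
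We have $I(\chi_B\,k')=k'\otimes W_{\chi_Bf}$ for measurable $B$ and $k'\in\mathcal K$, and simple functions are dense. Hence $I$ is a contraction from $L^1(\mu;\mathcal K)$ into $\mathcal K\otimes\mathcal W$.

For finite $t$, the two operators in the statement are $I(x\mapsto kS_{tx})$ and $I(x\mapsto S_{tx}k)$. Since $k$ is compact, $kS_r$ and $S_rk$ are norm continuous in $r$. Dominated convergence now gives continuity on $[0,\infty)$.

As $r\to\infty$ we have $S_r^*\to0$ strongly, so $\|k'S_r\|\to0$ for every compact $k'$. By the first inequality in $(*)$ and dominated convergence, the first map tends to $0$ as $t\to\infty$. By the second inequality,
$$\|\pi_t(W_f)(k\otimes1)\|^2\le\iint\big\|k^*S_{t|x-y|}\,k\big\|\,d\mu(x)\,d\mu(y).$$
The integrand is bounded, and it tends to $0$ off the diagonal, which is a null set. So the second map also tends to $0$. $\square$

**Claim 6.** *There is an isometry $v$ of $H$ which commutes with every $S_x$ and for which $p=1-vv^*$ has rank one.*

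*Proof.* By the Paley–Wiener theorem ([Ho] chapter 8), the Laplace transform identifies $H$ with the Hardy space $H^2$ of the half plane $\operatorname{Re}z>0$. It turns $S_x$ into multiplication by $e^{-xz}$. Let $v$ be multiplication by the Blaschke factor $(z-1)/(z+1)$. This is an isometry onto the functions vanishing at $1$. $\square$

*Proof of Theorem 1.* Let $J=C([0,\infty],\mathcal K\otimes\mathcal W)$, and let $\pi(T)$ be the bounded function $t\mapsto\pi_t(T)$. The algebra $J$ is the closed span of the functions $t\mapsto\varphi(t)\,k\otimes T$ with $\varphi\in C[0,\infty]$, $k\in\mathcal K$ and $T\in\mathcal W$. So Lemma 5 shows that each $\pi(W_f)$ multiplies $J$ into itself on both sides. The $W_f$ generate $\mathcal W$, and we obtain a $*$-homomorphism $\pi:\mathcal W\to\mathcal M(J)$.

Let $\pi'(T)=(v\otimes1)\pi(T)(v\otimes1)^*$. Since $v\otimes1$ commutes with $\pi(W_f)$, Lemma 5 also gives
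$$\pi(W_f)-\pi'(W_f)=\pi(W_f)(p\otimes1)\in J .$$
Two $*$-homomorphisms which agree modulo $J$ on generators agree modulo $J$ everywhere. Thus $(\pi,\pi')$ is a homotopy of quasihomomorphisms, parametrized by $[0,\infty]$.

At $t=\infty$ it is $(0,0)$. At $t=0$ it is $(1\otimes\mathrm{id},\,(1-p)\otimes\mathrm{id})$, which is the orthogonal sum of $(p\otimes\mathrm{id},0)$ and a pair of equal homomorphisms. So the unit of the ring $KK(\mathcal W,\mathcal W)$ is zero. $\square$

**Remark 7.** For $0<t<\infty$, a dilation of $\mathbb R_+$ carries our pair at time $t$ to the pair called $\Phi_t$ in [H1]. In the coordinates of [H1] the shift has speed one, and $p$ becomes the projection onto $\sqrt{2t}\,e^{-ts}$, which has no norm limit as $t\to0$. Hirshberg therefore identifies the class of $\Phi_t$ through a second family $\Psi_t$. With $p$ fixed, the path extends to $t=0$ and the second family is not needed.

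Lemma 5 does the work of Claims 8 and 9 and Lemmas 11, 12 and 13 of the arXiv version of [H1], and it does not depend on the form of $p$. It also shows that $\pi_t$ takes values in the multiplier algebra. In [H1] this is deduced from the further fact that individual elements of $E$ multiply $\mathcal W_E$.

Lemma 4 is an absorption principle of Fell type, proved by a Wold type decomposition. Its statement is not new. For $t=1$ it is proved in [H1] by a direct integral of representations over parallel rays, and it is also a case of the universal property established in [H2]. Grouping the rays into two wedges gives the closed formula for $\pi_t$, and avoids measurable families of representations.

## Appendix: density of sections

We prove here the routine density statements used above.

**Lemma A.1.** *Let $\xi_1,\xi_2,\dots$ be square integrable sections of a measurable bundle of Banach spaces, whose values are total in every fiber. Then the sections $\chi_B\xi_n$, with $B$ measurable, are total among the square integrable sections for the norm $(\int\|\cdot\|^2)^{1/2}$. The same holds with exponent $1$.*

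*Proof.* Enumerate the linear combinations of the $\xi_n$ over $\mathbb Q+i\mathbb Q$, including $0$, as $\eta_1,\eta_2,\dots$. Given $\zeta$ and $\epsilon>0$, let $B_n$ be the set of points $\omega$ at which $n$ is the first index with $\|\zeta(\omega)-\eta_n(\omega)\|\le\epsilon\|\zeta(\omega)\|$. These sets partition the base, and
$$\int\Big\|\zeta-\sum_{n\le N}\chi_{B_n}\eta_n\Big\|^2\le\epsilon^2\int\|\zeta\|^2+\sum_{n>N}\int_{B_n}\|\zeta\|^2 .$$
The last sum tends to $0$ as $N\to\infty$. The proof for exponent $1$ is identical. $\square$

The norm in Lemma A.1 dominates the Hilbert module norm, so the lemma also gives density in the module completions. Fix measurable sections $\xi_n$ of $E$ which are total in every fiber, rescaled so that $\|\xi_n(x)\|\le e^{-x}$. The lemma shows that $F$ and $L^1(E)$ are separable, and hence so is $\mathcal W_E$.

**Lemma A.2.** *The module $H\otimes F$ is the completion of the square integrable functions $\mathbb R_+\to F$, and also of the square integrable sections $\zeta(s,x)\in E_x$ over $\mathbb R_+^2$.*

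*Proof.* In both cases the inner products agree on elementary tensors, so only density is needed. In the first case, simple functions are sums of elementary tensors. In the second, apply Lemma A.1 to the sections $e^{-s}\xi_n(x)$. Then approximate each $B$ by finite unions of rectangles, in the finite measure $e^{-2s-2x}\,ds\,dx$. $\square$

**Lemma A.3.** *Let $t>0$. The functions $s\mapsto\xi(s/t)\eta$, for $\xi\in\Gamma^2$ and $\eta\in F$, are total in the part of $H\otimes F$ supported in $s<tx$.*

*Proof.* Let $P_r\in\mathcal B(F)$ be multiplication by $\chi_{(r,\infty)}$. Multiplication by $\chi_{\{s<tx\}}$ acts on $F$-valued functions by $\zeta(s)\mapsto P_{s/t}\zeta(s)$. Its range is therefore the closure of the square integrable sections of the bundle $s\mapsto P_{s/t}F$. The given functions are such sections.

Fix $r>0$. The sections $x\mapsto\xi_m(r)\xi_n(x-r)$ are total in $E_x$ for every $x>r$, since $E_r\otimes_{\mathcal A}E_{x-r}\cong E_x$. By Lemma A.1, the vectors $\xi_m(r)\eta$ with $\eta\in F$ are total in $P_rF$. This remains true if $\eta$ runs through a fixed dense sequence $(\eta_n)$ of $F$.

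Now apply Lemma A.1 to the bundle $s\mapsto P_{s/t}F$ and its sections $s\mapsto\xi_m(s/t)\eta_n$. The characteristic functions can be absorbed into $\xi_m$. $\square$
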